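\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symmetric operator spaces with the Daugavet property]{A classification of symmetric operator spaces with the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine isometrically all symmetric operator spaces, complex or self-adjoint, over a semi-finite von Neumann algebra $(\cM,\tau)$ which have the Daugavet property. No order continuity, Fatou or uniform monotonicity condition is imposed. For a finite trace only $L_1(\cM,\tau)$ and $\cM$ occur, which proves the conjectured description of real and complex rearrangement-invariant Daugavet spaces on $(0,1)$. For an infinite trace there are, in addition, the $\tau$-compact ideal and two one-parameter families of renormings of $\cM$. Over atomless algebras the alternative Daugavet property leads to the same list. We also describe the symmetric spaces with the diametral local diameter two property, and show that some atomless von Neumann algebras fail the operator Daugavet property.
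\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet property} of a Banach space $X$ is the requirement that
\[
\|I+T\|=1+\|T\|
\]
for all bounded rank-one operators $T$ on $X$. It goes back to Daugavet's theorem on $C[0,1]$ \cite{D63}; see \cite{KSSW00,KMZW25} for the general theory. Atomless von Neumann algebras and their preduals have this property \cite{O02}. Among rearrangement-invariant (that is, symmetric) spaces on $(0,1)$, no other examples have been expected; see \cite[Section 4.4]{KMZW25} and \cite[Conjecture 1.1]{HNSX}.

\begin{conjecture}\label{conj}
Over either scalar field, a symmetric function space on $(0,1)$ with the Daugavet property is lattice isometric to $L_1(0,1)$ or to $L_\infty(0,1)$.
\end{conjecture}

For real scalars, the first results are due to Acosta, Kami\'nska and Masty\l o \cite{AKM12}. The real conjecture was then proved for separable spaces by Kadets, Mart\'in, Mer\'i and Werner \cite[Corollary 4.9]{KMMW13}, and for spaces with a Fatou norm in \cite[Theorem 3.6]{AKM15}. On $(0,\infty)$, uniformly monotone real spaces were treated in \cite[Theorem 4.4]{AKM15}. These arguments split a function according to its sign, and the complex case was left open \cite[Remark 4.11]{KMMW13}, \cite[Question (4.6)]{KMZW25}.

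Huang, Nessipbayev, Sukochev and Xu \cite[Question 1]{HNSX} asked whether a symmetric operator space $E(\cM,\tau)$ with the Daugavet property, over an atomless semi-finite von Neumann algebra, must essentially be $L_1(\cM,\tau)$ or $\cM$. For complex spaces they obtained the following \cite[Theorem 1.2]{HNSX}. If $E$ is a KB-space, then $L_1\subseteq E$, under a further condition when $\cM$ is not $\sigma$-finite. If the trace is finite, then $E=L_1$ when $E$ is a KB-space, and $E=L_\infty$ when $E$ satisfies a Fatou condition and its K\"othe dual is strictly monotone or order continuous. Both identifications are up to equivalent norms. For real spaces of self-adjoint operators they reached isometric conclusions, assuming a Fatou norm if the trace is finite and uniform monotonicity if it is infinite \cite[Theorems 1.3 and 6.2]{HNSX}.

We remove all of these assumptions and give an isometric answer over both fields.

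\subsection*{The classification}
Let $\mu(x)$ be the singular value function of $x$. For $x\in\cM$ put
\[
q(x)=\lim_{t\to\infty}\mu(t;x),\qquad \cM_0=\{x\in\cM:\ q(x)=0\}.
\]
Thus $\cM_0$ is the ideal of bounded $\tau$-compact operators. Following \cite{MO}, we say that $X$ has the \emph{alternative Daugavet property} if $\max_{|\zeta|=1}\|I+\zeta T\|=1+\|T\|$ for every rank-one $T$, where $\zeta$ belongs to the scalar field of $X$.

\begin{theorem}\label{main}
Let $(\cM,\tau)$ be an atomless semi-finite von Neumann algebra and let $E\ne\{0\}$ be a symmetric Banach function space on $(0,\tau(\one))$. Let $X$ be either the complex space $E(\cM,\tau)$ or its self-adjoint part $E(\cM,\tau)_h$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has the Daugavet property.
\item $X$ has the alternative Daugavet property.
\item After its norm is multiplied by a positive constant, $E(\cM,\tau)$ is one of the following spaces:
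\begin{enumerate}[\rm(a)]
\item $L_1(\cM,\tau)$ with the norm $\|x\|_1$;
\item $\cM$ or $\cM_0$ with the norm $\|x\|_\infty$;
\item $\cM$ with the norm $\|x\|_\infty+(c-1)q(x)$, where $c>1$;
\item $\cM$ with the norm $\max\{\|x\|_\infty,\,c\,q(x)\}$, where $c>1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $\tau(\one)<\infty$, then $q=0$ and the list reduces to $L_1(\cM,\tau)$ and $\cM$. The choice $\cM=L_\infty(0,1)$ proves Conjecture \ref{conj}. If $\tau(\one)=\infty$, the families (c) and (d) seem to be new even for function spaces. Their norms are not Fatou norms, since the non-zero projections of finite trace have norm $1$ and increase to $\one$, which has norm $c$. Assuming that $\cM$ is atomless loses no Daugavet spaces; see Remark \ref{atoms}.

\subsection*{Rank-one projections}
A space $X$ has the \emph{diametral local diameter two property} if $\sup_{y\in S}\|x-y\|=2$ for every slice $S$ of its unit ball and every unit vector $x\in S$; see \cite{IK,AHLP}. This consequence of the Daugavet property can also be characterized. A norm $F$ on $\mathbb R^2$ is called \emph{absolute} if $F(s,r)=F(|s|,|r|)$. Such a norm is non-decreasing in $|s|$ and in $|r|$.

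\begin{theorem}\label{mainD}
In the setting of Theorem \ref{main}, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has the diametral local diameter two property.
\item $\|I-P\|=2$ for every rank-one projection $P$ on $X$ of norm one.
\item Either $E(\cM,\tau)=L_1(\cM,\tau)$ with a proportional norm, or $E(\cM,\tau)$ is $\cM$ or $\cM_0$ with the norm $F(\|x\|_\infty,q(x))$ for some absolute norm $F$ on $\mathbb R^2$.
\end{enumerate}
\end{theorem}

On $(0,1)$ a single operator decides the matter. For the definitions of lushness and numerical index we refer to \cite[Section 2]{KMMW13}.

\begin{corollary}\label{interval}
For a non-zero real or complex symmetric function space $E$ on $(0,1)$, each of the following holds if and only if $E$ is $L_1$ or $L_\infty$ with a multiple of the usual norm: the Daugavet property; the alternative Daugavet property; numerical index one; lushness; the diametral local diameter two property; the equality $\|I-P\|=2$ for $Pf=(\int_0^1f)\chi_{(0,1)}$.
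\end{corollary}

For separable spaces, the statement on lushness and the real case of the statements on $P$ and on the diametral property are in \cite[Section 4]{KMMW13}. That paper also settles the alternative Daugavet property for symmetric sequence spaces.

As in \cite{KMMW13,AKM15,HNSX}, we test the Daugavet equation on operators built from a projection of finite trace, in order to determine the fundamental function. In place of the splitting by signs, we follow an almost extremal vector together with an almost norming functional. On the given projection, one of the two has to be almost constant. Comparing complex arguments then forces the other to concentrate on a smaller projection (Section \ref{s3}). Section \ref{s4} deals with the norms which the fundamental function does not determine, and Section \ref{s5} proves the converse implications.

\subsection*{The operator Daugavet property}
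It is asked in \cite[Section 1]{HNSX} whether every atomless von Neumann algebra has the operator Daugavet property of \cite{RTV}. In Section \ref{s6} we show that the free group factor $L(\mathbb F_2)$ does not.

\section{Preliminaries}\label{s2}

Our references for symmetric spaces and noncommutative integration are \cite{DPS,KPS,LSZ}. The unit ball and unit sphere of $X$ are denoted by $B_X$ and $S_X$. Unless stated otherwise, $\cM$ is an atomless von Neumann algebra with a faithful normal semi-finite trace $\tau$. A projection $p\in\cM$ then has subprojections of every trace in $[0,\tau(p)]$. We write $p^\perp=\one-p$.

\subsection{$\tau$-measurable operators}
Let $S(\cM,\tau)$ be the algebra of $\tau$-measurable operators, let $e^{x}$ be the spectral measure of a self-adjoint $x$, and let
\[
\mu(t;x)=\inf\{s\ge0:\ \tau(e^{|x|}(s,\infty))\le t\}.
\]
We use freely that $\mu(x)=\mu(x^*)=\mu(|x|)$, that $\mu(axb)\le\|a\|_\infty\|b\|_\infty\mu(x)$, and that $q$ is a seminorm on $\cM$. For a projection $p$ of finite trace,
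\[
|\tau(py)|\le\|py\|_1\le\int_0^{\tau(p)}\mu(y)
\]
whenever the integral is finite. For projections $e,l\le p$, Kaplansky's formula gives
\begin{equation}\label{kap}
\tau(e-e\wedge l)\le\tau(p-l).
\end{equation}
The next two facts are standard.

\begin{lemma}\label{L1}
Let $p$ be a projection of finite trace.
\begin{enumerate}[\rm(i)]
\item If $z=pz\in L_1(\cM,\tau)$ and $\eta>0$, there is a projection $e\le p$ with $\|ez\|_\infty\le\eta$ and $\tau(p-e)\le\|z\|_1/\eta$.
\item Let $(py_n)$ be bounded in $L_1(\cM,\tau)$ and put $h_n=|(py_n)^*|$. Then $h_n=ph_np$ and $\mu(h_n)=\mu(py_n)$. If $\tau(h_n)-\re\tau(py_n)\to0$, then $\|py_n-h_n\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $e=p-e^{|z^*|}(\eta,\infty)$. For (ii), write $py_n=h_nu_n$, where $u_n$ is a partial isometry and $u_nu_n^*\le p$ is the support of $h_n$. By the Cauchy--Schwarz inequality,
\[
\|py_n-h_n\|_1^2\le\tau(h_n)\,\|h_n^{1/2}(u_n-\one)\|_2^2
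=2\tau(h_n)\bigl(\tau(h_n)-\re\tau(py_n)\bigr).\qedhere
\]
\end{proof}

\subsection{Symmetric spaces and fundamental functions}
A Banach function space $E$ on $(0,\tau(\one))$ is \emph{symmetric} if $v\in E$ and $\mu(u)\le\mu(v)$ imply $u\in E$ and $\|u\|_E\le\|v\|_E$. We fix such a space $E\neq\{0\}$ and write
\[
\cE=E(\cM,\tau)=\{x\in S(\cM,\tau):\mu(x)\in E\},\qquad \|x\|=\|\mu(x)\|_E.
\]
This is a Banach space \cite{KS}. Every symmetric Banach space in $S(\cM,\tau)$ or in $S(\cM,\tau)_h$ has the form $\cE$ or $\cE_h$, as one sees by restricting to a trace-preserving copy of $L_\infty(0,\tau(\one))$ in $\cM$.

We have $L_1\cap L_\infty\subseteq E\subseteq L_1+L_\infty$. The \emph{fundamental function} $\phi(t)=\|\chi_{(0,t)}\|_E$ is non-decreasing and $\phi(t)/t$ is non-increasing, so $\phi$ is continuous for $t>0$ \cite[Chapter II, \S4]{KPS}. Clearly,
\begin{equation}\label{upper}
\|pb\|\le\phi(\tau(p))\|pb\|_\infty\qquad(b\in\cM,\ \tau(p)<\infty).
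\end{equation}

We write $u\prec\prec v$ if $\int_0^t\mu(u)\le\int_0^t\mu(v)$ for all $t>0$. We do not assume that $\|\cdot\|_E$ respects this relation. The following restricted monotonicity, which is essentially classical (compare \cite[Corollary 4.5]{KMMW13}), holds in every symmetric space.

\begin{lemma}\label{maj}
Let $0<a\le\tau(\one)$ be finite. Let the functions $u,v$ vanish outside $(0,a)$, and let $z$ vanish on $(0,a)$. If $v+z\in E$, $u$ is bounded and $u\prec\prec v$, then $\|u+z\|_E\le\|v+z\|_E$.
\end{lemma}

\begin{proof}
We may assume that $u=\mu(u)\ne0$ and $v=\mu(v)$. Fix $0<\theta<1$. Divide $(0,a)$ into $n$ equal intervals, and let $u_n\ge u$ and $v_n\le v$ be the corresponding upper and lower step functions. Then $u_n\to u$ and $v_n\to v$ in $L_1$.

Since $\|u\|_\infty\le v(0+)$, there is $t_0\in(0,a/2)$ with $\theta\|u\|_\infty\le v(2t_0)$. Hence $\theta u_n\le v_n$ on $(0,t_0)$ for large $n$. For $t\ge t_0$,
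\[
\int_0^t(v_n-\theta u_n)\ge(1-\theta)\int_0^{t_0}u-\|u_n-u\|_1-\|v_n-v\|_1.
\]
Thus $\theta u_n\prec\prec v_n$ for large $n$. By the finite-dimensional majorization theorem \cite[Theorem 1.9]{Simon}, $\theta u_n$ is a convex combination of step functions $v'$ on $(0,a)$ with $\mu(v')=v_n$. Each of them satisfies $\|v'+z\|_E=\|v_n+z\|_E\le\|v+z\|_E$. Therefore $\|\theta u+z\|_E\le\|v+z\|_E$, and we let $\theta\to1$.
\end{proof}

In particular, for $y\in\cE$, a projection $p$ of finite trace and finite $t\in(0,\tau(\one)]$,
\begin{gather}
b\in p\cM p,\quad b\prec\prec y\quad\Longrightarrow\quad\|b\|\le\|y\|,\label{mono}\\
\int_0^t\mu(y)\le\frac{t}{\phi(t)}\|y\|.\label{lower}
\end{gather}
Part (i) of the next lemma is known; see \cite[Lemma 2.2]{AKM15}.

\begin{lemma}\label{ends}
\begin{enumerate}[\rm(i)]
\item If $\phi(t)=t$ for all $t$, then $\cE=L_1(\cM,\tau)$ with equality of norms.
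\item If $\phi(t)=1$ for all $t>0$, then $\cE$ is $\cM_0$ or $\cM$ as a set. Moreover, $\|x\|\ge\|x\|_\infty$ on $\cE$, with equality on $\cM_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{lower}, $\|\cdot\|_1\le\|\cdot\|_E$ on $E$. The triangle inequality gives the reverse estimate for integrable simple functions. These are dense in $L_1$ and $E$ is complete, so $E=L_1$ isometrically.

(ii) Letting $t\to0$ in \eqref{lower} gives $\|\cdot\|_\infty\le\|\cdot\|_E$ on $E$. By \eqref{upper}, the two norms agree on bounded functions with support of finite measure. By completeness, $E$ contains the uniform closure of these functions isometrically. That closure consists of the bounded $u$ with $q(u)=0$. If $E$ contains a function with $q(u)>0$, then it contains the constants, and hence all of $L_\infty$.
\end{proof}

\subsection{Rank-one operators}
We write $(g\otimes x)y=g(y)x$. A functional $g\in\cE^*$ is \emph{Hermitian} if it is real on $\cE_h$. In that case its restriction to $\cE_h$ has the same norm, because $\re g(y)=g((y+y^*)/2)$. Consider the following conditions, in which operator norms are computed on the complex space $\cE$.
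\begin{itemize}
\item[(A)] For every $x=x^*\in S_\cE$ and every Hermitian $g\in S_{\cE^*}$ there is a unimodular $\zeta\in\mathbb C$ with $\|I+\zeta g\otimes x\|=2$.
\item[(D)] For every such pair with $g(x)=1$, we have $\|I-g\otimes x\|=2$.
\end{itemize}
Restricting an operator to $\cE_h$ cannot increase its norm. Hence, for either choice of $X$, Theorem \ref{main}(ii) implies (A) and Theorem \ref{mainD}(ii) implies (D). This lets us treat the real and complex cases together.

\begin{lemma}\label{seq}
If $x\in S_\cE$, $g\in S_{\cE^*}$ and $\|I+g\otimes x\|=2$, then there are $y_n\in B_\cE$ and $f_n\in B_{\cE^*}$ with
\[
g(y_n)\to1,\qquad f_n(x)\to1,\qquad f_n(y_n)\to1.
\]
\end{lemma}

\begin{proof}
Choose $y_n\in B_\cE$ with $\|y_n+g(y_n)x\|\to2$, and rotate them so that $g(y_n)\ge0$. Then $g(y_n)\to1$ and $\|x+y_n\|\to2$. Let $f_n$ be a norming functional of $x+y_n$.
\end{proof}

We also need an asymptotic form of the positivity of norming functionals; compare \cite[Lemma 4.1]{KMMW13}.

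\begin{lemma}\label{state}
Let $\cB$ be a unital $C^*$-algebra, let $\psi_n\in B_{\cB^*}$ satisfy $\psi_n(\one)\to1$, and let $0\le a_n\le\one$ in $\cB$. Then all cluster points of $(\psi_n(a_n))$ lie in $[0,1]$. In particular, this holds for $(f_n(a_ny_n))$ if $\cB=\cM$, $y_n\in B_\cE$, $f_n\in B_{\cE^*}$ and $f_n(y_n)\to1$.
\end{lemma}

\begin{proof}
For each free ultrafilter $\mathcal U$, the functional $(b_n)\mapsto\lim_{\mathcal U}\psi_n(b_n)$ on $\ell_\infty(\cB)$ is unital and contractive. It is therefore a state.
\end{proof}

\section{The Daugavet equation and the fundamental function}\label{s3}

In this section we show that each of (A) and (D) forces $\phi$ to be linear or constant. Theorem \ref{local} below takes the place of \cite[Theorem 4.8]{KMMW13} and of its extensions in \cite{AKM15,HNSX}. The first lemma says that if $x$ and $y_n$ are almost normed by the same functionals, but point in different directions on a projection $d$, then most of $d$ is not needed to attain the norm of $x$.

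\begin{lemma}\label{cancel}
Let $x\in S_\cE$, $y_n\in B_\cE$ and $f_n\in B_{\cE^*}$ satisfy $f_n(x)\to1$ and $f_n(y_n)\to1$. Let $d\neq0$ be a projection of finite trace with $dx=\gamma d$, where $\gamma\in\mathbb C\setminus[0,\infty)$. Suppose that there are $\delta\in(0,1]$ and $h_n\in d\cM d$ with
\[
\delta d\le h_n\le d,\qquad \|dy_n-h_n\|_1\to0.
\]
Then there are projections $e_n\le d$ such that $\tau(e_n)\to\tau(d)$ and $\|e_n^\perp x\|\to1$.
\end{lemma}

\begin{proof}
Choose positive $\eta_n\to0$ with $\|dy_n-h_n\|_1\le\eta_n^2$, and integers $m_n\to\infty$ with $m_n\eta_n\to0$. Lemma \ref{L1}(i) gives projections $l_n\le d$ with
\[
\tau(d-l_n)\le\eta_n,\qquad\|l_n(y_n-h_n)\|_\infty\le\eta_n.
\]
By the spectral theorem, there are projections $p_{n,1},\dots,p_{n,m_n}$ with sum $d$ and numbers $c_{n,j}\in[\delta,1]$ such that $k_n=\sum_jc_{n,j}p_{n,j}$ satisfies $\|h_n-k_n\|_\infty\le1/m_n$. Put
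\[
e_n=\sum_j p_{n,j}\wedge l_n,\qquad a_n=\sum_j\frac{\delta}{c_{n,j}}\,(p_{n,j}\wedge l_n).
\]
By \eqref{kap}, $\tau(d-e_n)\le m_n\eta_n\to0$. Also $0\le a_n\le\one$, $a_nl_n=a_n$ and $a_nk_n=\delta e_n$. Hence
\[
a_ny_n-\delta e_n=a_nl_n(y_n-h_n)+a_n(h_n-k_n),
\]
and \eqref{upper} gives $\|a_ny_n-\delta e_n\|\le\phi(\tau(d))(\eta_n+1/m_n)\to0$.

Let $\xi$ be a cluster point of the bounded sequence $(f_n(e_n))$. Then $\delta\xi$ is a cluster point of $(f_n(a_ny_n))$, and $\gamma\xi$ is a cluster point of $(f_n(e_nx))$. By Lemma \ref{state} both are non-negative, so $\xi=0$. Thus $f_n(e_n^\perp x)=f_n(x)-\gamma f_n(e_n)\to1$. Since $\|e_n^\perp x\|\le1$, the lemma follows.
\end{proof}

\begin{theorem}\label{local}
Let $0\ne d\le p$ be projections with $a=\tau(p)<\infty$. Let $w$ be a unitary element of $p\cM p$ with $wd=dw=\zeta d$, where $|\zeta|=1$ and $\zeta\ne1$. Define $T\colon\cE\to\cE$ by
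\[
Ty=\frac{\tau(py)}{a}\,w.
\]
If $\|I+T\|=2$, then one of the functions $\phi(t)$ and $\phi(t)/t$ is constant on $(a-\tau(d),a]$.
\end{theorem}

\begin{proof}
Rescaling the trace (and dilating $E$ accordingly) and rescaling the norm, we may assume that $a=1$ and $\phi(1)=1$. Then $\|w\|=1$, and $g=\tau(p\,\cdot)$ has norm one by \eqref{lower}. Take $y_n$ and $f_n$ from Lemma \ref{seq} with $x=w$, and put $h_n=|(py_n)^*|$. Since $\re\tau(py_n)\le\tau(h_n)\le1$, Lemma \ref{L1}(ii) gives
\[
\sigma_n:=\tau(h_n)\to1,\qquad\|py_n-h_n\|_1\to0.
\]
Set
\[
\delta_n=\int_0^{1/2}\mu(h_n)-\int_{1/2}^1\mu(h_n)\in[0,\sigma_n].
\]
After passing to a subsequence, we may assume that $(\delta_n)$ converges.

\smallskip
\textbf{Case 1: $\lim\delta_n=0$.}
With $m_n=\mu(1/2;h_n)$ we have
\[
\|h_n-m_np\|_1=\int_0^1|\mu(h_n)-m_n|=\delta_n.
\]
Therefore $m_n\to1$ and $\|py_n-p\|_1\to0$. In particular, $\|dy_n-d\|_1\to0$. Lemma \ref{cancel}, applied to $x=w$, yields projections $e_n\le d$ with $\tau(e_n)\to\tau(d)$ and
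\[
\phi(1-\tau(e_n))=\|e_n^\perp w\|\to1.
\]
Since $\phi$ is non-decreasing, $\phi=1$ on $(1-\tau(d),1]$.

\smallskip
\textbf{Case 2: $\lim\delta_n>0$.}
Define $\psi_n(b)=f_n(wb)$ for $b\in p\cM p$. By \eqref{upper} these functionals are contractive for $\|\cdot\|_\infty$, and $\psi_n(p)\to1$. We claim that
\begin{equation}\label{flat}
\psi_n(b_n)-\tau(b_n)\to0\quad\text{for every bounded sequence $(b_n)$ in $p\cM p$.}
\end{equation}

Let $b\in p\cM p$ be a self-adjoint contraction with $\tau(b)=0$. The operator $\sigma_np+\delta_nb$ has trace $\sigma_n$ and lies between $(\sigma_n-\delta_n)p\ge0$ and $(\sigma_n+\delta_n)p$. Hence, for $0\le t\le1$,
\[
\int_0^t\mu(\sigma_np+\delta_nb)\le\sigma_nt+\delta_n\min\{t,1-t\}\le\int_0^t\mu(h_n).
\]
The second inequality holds because it is an equality at $t=0,\frac12,1$ and its right-hand side is concave. Thus $\sigma_np+\delta_nb\prec\prec y_n$, and \eqref{mono} gives $|\psi_n(\sigma_np+\delta_nb)|\le1$. Applying this to $b$ and to $-b$, we obtain
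\[
\delta_n|\re\psi_n(b)|\le1-\sigma_n\re\psi_n(p)\to0.
\]
So $\re\psi_n(b_n)\to0$ for every sequence $(b_n)$ of self-adjoint contractions of trace zero. Lemma \ref{state}, applied to $(p+b_n)/2$, shows that $\im\psi_n(b_n)\to0$ as well. Now \eqref{flat} follows by linearity.

Fix $t\in(1-\tau(d),1]$, and choose $K>0$ with $1-\tau(d)+1/K<t$. Choose positive $\eta_n\to0$ with $\|py_n-h_n\|_1\le\eta_n^2$. Apply Lemma \ref{L1}(i) to $dh_n$ and to $d(y_n-h_n)$, and take the infimum of the two resulting projections. This gives $e_n\le d$ with
\[
\|e_nh_n\|_\infty\le K,\qquad\|e_n(y_n-h_n)\|_\infty\le\eta_n,\qquad\tau(d-e_n)\le1/K+\eta_n.
\]
The sequence $b_n=e_nh_n$ is bounded in $p\cM p$ and satisfies $wb_n=\zeta b_n$. Moreover, $\|e_ny_n-b_n\|\to0$ by \eqref{upper}. Hence \eqref{flat} yields
\[
\zeta f_n(e_ny_n)-\tau(e_nh_n)\to0.
\]
Here $\tau(e_nh_n)\in[0,1]$, and the cluster points of $(f_n(e_ny_n))$ lie in $[0,1]$ by Lemma \ref{state}. As $\zeta\notin[0,\infty)$, it follows that $\tau(e_nh_n)\to0$. For large $n$ we have $\tau(p-e_n)\le t$, so \eqref{lower} gives
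\[
\frac{t}{\phi(t)}\ge\int_0^t\mu(h_n)\ge\tau((p-e_n)h_n)\to1.
\]
Thus $\phi(t)/t\le1$. The reverse inequality holds because $\phi(t)/t$ is non-increasing.
\end{proof}

\begin{corollary}\label{oneproj}
Let $p$ be a projection with $0<\tau(p)<\infty$, and let $Py=\tau(py)p/\tau(p)$. On $\cE$, and also on $\cE_h$, we have $\|I-P\|=2$ if and only if $\phi(t)$ or $\phi(t)/t$ is constant on $(0,\tau(p)]$.
\end{corollary}

\begin{proof}
By \eqref{lower}, $\|P\|=1$. Necessity is Theorem \ref{local} with $d=p$ and $w=-p$. For sufficiency, assume that $\tau(p)=\phi(1)=1$, and let $e\le p$ have small trace $t>0$. If $\phi$ is linear on $(0,1]$, take $y=e/t$. If it is constant there, take $y=p-2e$. In both cases $\|y\|=1$ and $\|y-Py\|\ge2-2t$ by \eqref{lower}.
\end{proof}

\begin{corollary}\label{dich}
If $\cE$ satisfies {\rm(A)} or {\rm(D)}, then $\phi(t)$ or $\phi(t)/t$ is constant on $(0,\tau(\one))$.
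\end{corollary}

\begin{proof}
Let $0<a<\tau(\one)$. Choose orthogonal projections $p_1,p_2$ of trace $a/2$ and put $p=p_1+p_2$. The functional $g=\frac{\phi(a)}a\tau(p\,\cdot)$ is Hermitian and has norm one.

Under (D), use $x=p/\phi(a)$. Then Theorem \ref{local} applies with $w=-p$ and $d=p_1$. Under (A), use $x=(p_1-p_2)/\phi(a)$. Then it applies with $w=\zeta(p_1-p_2)$ and with $d=p_1$ or $d=p_2$, since one of $\pm\zeta$ differs from $1$. In either case,
\[
\phi(a/2)/\phi(a)\in\{1,1/2\}.
\]
This ratio is continuous in $a$, so it is constant. If it equals $1$, then $\phi$ is constant on every interval $[a/2,a]$. If it equals $1/2$, the same is true of $\phi(t)/t$.
\end{proof}

\section{Symmetric norms on a von Neumann algebra with infinite trace}\label{s4}

After normalization, Corollary \ref{dich} and Lemma \ref{ends} determine the norm of $\cE$ except in the following situation, which we assume throughout this section:
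\[
\tau(\one)=\infty,\qquad \cE=\cM\ \text{as a set},\qquad\phi\equiv1.
\]
Put $c=\|\one\|\ge1$. Since $\mu(y)\ge q(y)$, Lemma \ref{ends}(ii) gives
\begin{equation}\label{below}
\max\{\|y\|_\infty,c\,q(y)\}\le\|y\|,\qquad y\in\cM.
\end{equation}
By the Hahn--Banach theorem there is a linear functional $\omega$ on $\cM$ with $\omega(\one)=1$ and $|\omega(y)|\le q(y)$. It is a state, and it vanishes on $\cM_0$. For $0<t<\infty$ define an absolute norm on $\mathbb R^2$ by
\[
F_t(s,r)=\|s\chi_{(0,t)}+r\chi_{[t,\infty)}\|_E .
\]
Then $F_t(s,r)=\|sp+rp^\perp\|$ whenever $\tau(p)=t$. Also $F_t(1,0)=1$ and $F_t(0,1)=c$. For $s\ge r\ge0$, the value $F_t(s,r)$ is non-decreasing in $t$.

\begin{proposition}\label{twodim}
If $\cE$ satisfies {\rm(A)} or {\rm(D)}, then $\|x\|=F_1(\|x\|_\infty,q(x))$ for all $x\in\cM$.
\end{proposition}

\begin{proof}
Fix $t>0$ and $s\ge r\ge0$ with $F_t(s,r)=1$; in particular, $s>0$. We first prove that
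\begin{equation}\label{half}
F_{t'}(s,r)=1\qquad(t/2<t'\le t).
\end{equation}
Let $p_1,p_2$ be orthogonal projections of trace $t/2$, and let $p=p_1+p_2$. It suffices to find projections $e_n\le p$ with
\begin{equation}\label{goal}
\liminf\tau(e_n)\ge t/2,\qquad\|s(p-e_n)+rp^\perp\|\to1,
\end{equation}
because these norms are eventually at most $F_{t'}(s,r)$.

\smallskip
\textbf{Case 1: (A) holds.}
Let $x=s(p_1-p_2)+rp^\perp$ and $g=\tau(p\,\cdot)/t$. Both have norm one. Take $\zeta$ from (A), and take $y_n,f_n$ from Lemma \ref{seq} for $\zeta x$ and $g$. By \eqref{below}, $h_n=|(py_n)^*|$ satisfies $0\le h_n\le p$. Also $\tau(h_n)\ge\re\tau(py_n)\to t$. Hence $\|p-h_n\|_1\to0$, and Lemma \ref{L1}(ii) gives $\|py_n-p\|_1\to0$.

For $d=p_1$ or $d=p_2$ we have $d(\zeta x)=\gamma d$ with $\gamma\notin[0,\infty)$. Since $\|dy_n-d\|_1\to0$, Lemma \ref{cancel} applies. It gives \eqref{goal}, as $|e_n^\perp x|=s(p-e_n)+rp^\perp$ for $e_n\le d$.

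\smallskip
\textbf{Case 2: (D) holds.}
If $cr=1$, then \eqref{half} follows from \eqref{below}. So let $cr<1$. Since $F_t$ is absolute, there are $\alpha,\beta\ge0$ with
\[
\alpha s+\beta r=1,\qquad\alpha s'+\beta r'\le F_t(s',r')\quad(s',r'\ge0).
\]
Then $\alpha\le1$ and $\beta\le c$, and the latter forces $\alpha>0$. For $y\in\cM$ we have $\mu(y)\ge\mu(y)\chi_{(0,t)}+q(y)\chi_{[t,\infty)}$, so Lemma \ref{maj} gives
\begin{equation}\label{avg}
\frac\alpha t\int_0^t\mu(y)+\beta q(y)\le F_t\Bigl(\frac1t\int_0^t\mu(y),\,q(y)\Bigr)\le\|y\|.
\end{equation}
Thus $g=\frac\alpha t\tau(p\,\cdot)+\beta\omega$ is a Hermitian functional of norm one, with $g(x)=1$ for $x=sp+rp^\perp$.

Take $y_n,f_n$ from Lemma \ref{seq} for $-x$ and $g$, and put $h_n=|(py_n)^*|$. Then $0\le h_n\le p$ and
\[
\re\tau(py_n)\le\tau(h_n)\le\int_0^t\mu(y_n).
\]
Since $g(y_n)\to1$ and $\alpha>0$, \eqref{avg} shows that the difference of the two outer terms tends to zero. Consequently,
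\[
\|py_n-h_n\|_1\to0,\qquad\int_0^t\bigl(\mu(y_n)-\mu(h_n)\bigr)\to0.
\]
Pass to a subsequence along which $q(y_n)\to\rho\in[0,1]$. We claim that, for some $\delta\in(0,1]$,
\[
\|(\delta p-h_n)_+\|_1=\int_0^t(\delta-\mu(h_n))_+\to0.
\]
If $\rho>0$, take $\delta=\rho$ and use $\mu(y_n)\ge q(y_n)$ and $\mu(y_n)\ge\mu(h_n)$. If $\rho=0$, then $\alpha\tau(py_n)/t\to1$. As $\alpha\le1$, this gives $\tau(h_n)\to t$, and we take $\delta=1$.

Lemma \ref{cancel} now applies to $-x$, with $d=p$ and with $h_n+(\delta p-h_n)_+$ in place of $h_n$. It gives \eqref{goal}.

\smallskip
By \eqref{half} and homogeneity, $F_t(s,r)$ does not depend on $t$ when $s\ge r\ge0$. Let $x\in\cM$, $s=\|x\|_\infty$ and $r=q(x)$. If $s=r$, then $\mu(x)$ is constant and the assertion is clear. Otherwise, for $0<\varepsilon<s-r$ there are $t_1,t_2>0$ with
\[
(s-\varepsilon)\chi_{(0,t_1)}+r\chi_{[t_1,\infty)}\le\mu(x)\le s\chi_{(0,t_2)}+(r+\varepsilon)\chi_{[t_2,\infty)}.
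\]
Hence $F_1(s-\varepsilon,r)\le\|x\|\le F_1(s,r+\varepsilon)$, and we let $\varepsilon\to0$.
\end{proof}

The next step is modelled on the fact that the $\ell_1$-sum and the $\ell_\infty$-sum are the only absolute sums of two spaces which preserve the Daugavet property \cite{BKSW}.

\begin{proposition}\label{twofam}
If $\cE$ satisfies {\rm(A)}, then either $\|x\|=\|x\|_\infty+(c-1)q(x)$ for all $x\in\cM$, or $\|x\|=\max\{\|x\|_\infty,c\,q(x)\}$ for all $x\in\cM$.
\end{proposition}

\begin{proof}
Write $F=F_1$ and $V(y)=(\|y\|_\infty,q(y))$. Given $x$ and $g$ as in (A), Lemma \ref{seq} provides $y_n\in B_\cE$ with $g(y_n)\to1$ and $\|\zeta x+y_n\|\to2$. Let $v$ be a cluster point of $(V(y_n))$. By Proposition \ref{twodim}, $F(V(x))=1$, $F(v)\le1$ and $F(V(x)+v)\ge2$. So $V(x)$ and $v$ have a common norming functional, and
\begin{equation}\label{linear}
F(\lambda V(x)+\nu v)=\lambda+\nu\qquad(\lambda,\nu\ge0).
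\end{equation}

Fix a projection $p$ of trace one. First take $x=\one/c$ and $g=\tau(p\,\cdot)$. By \eqref{below}, $v=(1,r_0)$ for some $r_0\ge0$, and $F(1,r_0)=1$. If $r_0=0$, then \eqref{linear} gives $F(s,r)=(s-r)+cr$ for $s\ge r\ge0$. This is the first alternative.

Suppose that $r_0>0$. Now take $x=p$ and $g=c\,\omega$, which has norm one by \eqref{below}. This time $v=(s_0,1/c)$ for some $s_0\ge0$. With $\lambda=1$ and $\nu=cr_0$, \eqref{linear} yields
\[
1+\nu=F(1+\nu s_0,r_0)\le(1+\nu s_0)F(1,r_0)=1+\nu s_0.
\]
Thus $s_0\ge1$, and $F(1,1/c)\le F(v)=1$. By monotonicity, $F(s,r)\le\max\{s,cr\}$ for $s,r\ge0$. Together with \eqref{below}, this is the second alternative.
\end{proof}

\section{The Daugavet property on real and complex symmetric operator spaces}\label{s5}

It remains to show that the spaces on our lists have the stated properties. We modify an operator on a small corner, a device familiar from \cite{O02} and \cite[Section 7]{HNSX}. Here it is used twice, so as to control both $q$ and $\|\cdot\|_\infty$.

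\begin{lemma}\label{perturb}
Let $x,y\in\cM$ with $x\ne0$, let $g\in\cM^*$, and let $\varepsilon>0$. Let $s\ge r\ge0$ satisfy $s\ge\|y\|_\infty$ and $r\ge q(y)$, with $r=0$ if $\tau(\one)<\infty$. Then there is $z\in\cM$ such that $|g(z-y)|<\varepsilon$ and
\begin{align*}
\|z\|_\infty&\le s,&\|x+z\|_\infty&\ge\|x\|_\infty+s-\varepsilon,\\
q(z)&\le r,& q(x+z)&\ge q(x)+r-\varepsilon.
\end{align*}
If $x$ and $y$ are self-adjoint, then $z$ can be chosen self-adjoint.
\end{lemma}

\begin{proof}
Let $(v_k)$ be partial isometries with pairwise orthogonal initial projections $d_k$ and pairwise orthogonal final projections $l_k$. For $b\in\cM$ and $\rho\ge0$ put
\[
b_k=l_k^\perp b\,d_k^\perp+\rho v_k.
\]
The two summands have orthogonal left supports and orthogonal right supports. Hence
\begin{equation}\label{maxes}
\|b_k\|_\infty\le\max\{\|b\|_\infty,\rho\},\qquad q(b_k)\le\max\{q(b),\rho\}.
\end{equation}
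Furthermore,
\begin{equation}\label{diff}
b_k-b=-l_kb+(\rho v_k-l_k^\perp b)d_k.
\end{equation}
Every state $\varphi$ satisfies $\varphi(l_k)\to0$ and $\varphi(d_k)\to0$, so $\varphi(b_k-b)\to0$ by the Cauchy--Schwarz inequality. Since $g$ is a linear combination of states, $g(b_k-b)\to0$.

Let $x=u|x|$ be the polar decomposition and let $\theta>0$. If the $d_k$ are orthogonal subprojections of $e^{|x|}(\theta,\infty)$, we may take $v_k=ud_k$. Then $v_k^*(x+b_k)d_k=d_k|x|d_k+\rho d_k$, so
\begin{equation}\label{gain}
\mu(x+b_k)\ge(\theta+\rho)\mu(d_k).
\end{equation}
When $x$ is self-adjoint, we place all the $d_k$ under one of $e^x(\theta,\infty)$ and $e^x(-\infty,-\theta)$. Then $v_k=\pm d_k$, and $b_k$ is self-adjoint whenever $b$ is.

\smallskip
\textbf{Step 1.} We find $y'$ with $|g(y'-y)|<\varepsilon/2$, $\|y'\|_\infty\le s$, $q(y')\le r$ and $q(x+y')\ge q(x)+r-\varepsilon$.

If $r=0$, take $y'=y$. Let $r>0$, and use $b=y$ and $\rho=r$. Note that a projection of infinite trace dominates an orthogonal sequence of projections of infinite trace: choose orthogonal subprojections of trace one and group them. If $q(x)>0$, choose $\theta>0$ with $q(x)-\varepsilon<\theta<q(x)$. Then $e^{|x|}(\theta,\infty)$ has infinite trace, so the $d_k$ can be taken of infinite trace, and \eqref{gain} gives $q(x+b_k)\ge\theta+r$. If $q(x)=0$, let $v_k=d_k$ be any orthogonal projections of infinite trace; then $q(x+b_k)=q(b_k)\ge r$. In both cases, by \eqref{maxes}, $y'=b_k$ works for large $k$.

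\smallskip
\textbf{Step 2.} Choose $\theta>0$ with $\|x\|_\infty-\varepsilon<\theta<\|x\|_\infty$. Use $b=y'$, $\rho=s$ and non-zero projections $d_k\le e^{|x|}(\theta,\infty)$ of finite trace. Let $z=b_k$, with $k$ so large that $|g(z-y')|<\varepsilon/2$. The estimates for $\|\cdot\|_\infty$ follow from \eqref{maxes} and \eqref{gain}. By \eqref{diff}, $z-y'\in\cM_0$, so the estimates for $q$ from Step 1 are preserved.
\end{proof}

In the proofs below, when $\cE$ is $\cM$ or $\cM_0$, its norm is equivalent to $\|\cdot\|_\infty$. So every $g\in X^*$ is the restriction of an element of $\cM^*$, and Lemma \ref{perturb} is available. For $\cM_0$ we always use $r=0$, so that $z\in\cM_0$.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Condition (A) holds. By Corollary \ref{dich}, we can normalize the norm so that $\phi(t)=t$ or $\phi\equiv1$. Lemma \ref{ends} then gives (a), (b), or the situation of Section \ref{s4}. In the last case, Proposition \ref{twofam} gives (b) if $c=1$, and (c) or (d) if $c>1$.

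(iii)$\Rightarrow$(i). It is enough to prove that $\|I+g\otimes x\|=2$ for $x\in S_X$ and $g\in S_{X^*}$. Consider first (b), (c) and (d); in (d) we may assume that $\tau(\one)=\infty$, and in (b) we set $c=1$. Choose $y\in S_X$ with $|g(y)-1|<\varepsilon$. Apply Lemma \ref{perturb} with
\[
(s,r)=(\|y\|_\infty,q(y))\ \text{ in (b) and (c)},\qquad(s,r)=(1,1/c)\ \text{ in (d)}.
\]
In each case $z\in B_X$, $|g(z)-1|<2\varepsilon$ and $\|x+z\|\ge2-c\varepsilon$. Hence
\[
\|I+g\otimes x\|\ge\|z+g(z)x\|\ge2-(c+2)\varepsilon.
\]
Finally, the duals of $L_1(\cM,\tau)$ and $L_1(\cM,\tau)_h$ are $\cM$ and $\cM_h$. So (a) follows from (b) by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
(i)$\Rightarrow$(ii). Write $P=g\otimes x$ with $\|g\|=\|x\|=g(x)=1$. There are $y_n\in B_X$ with $g(y_n)\to1$ and $\|y_n-x\|\to2$. Hence $\|I-P\|=2$.

(ii)$\Rightarrow$(iii). Condition (D) holds. Apply Corollary \ref{dich}, Lemma \ref{ends} and Proposition \ref{twodim}.

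(iii)$\Rightarrow$(i). For $L_1(\cM,\tau)$ this follows from the Daugavet property. Otherwise, let $x\in S_X$ belong to a slice $S$ determined by $g$. Apply Lemma \ref{perturb} to the pair $(-x,x)$, with $s=\|x\|_\infty$ and $r=q(x)$. For small $\varepsilon$ we obtain $z\in S$ with $\|z-x\|\ge2-\varepsilon F(1,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interval}]
The spaces $L_1$ and $L_\infty$ are lush, and lush spaces have numerical index one \cite{BKMW}. Numerical index one implies the alternative Daugavet property \cite{MO}. Now apply Theorems \ref{main} and \ref{mainD} to $\cM=L_\infty(0,1)$. For the last condition, use Corollary \ref{oneproj} with $p=\one$ and Lemma \ref{ends}.
\end{proof}

\begin{remark}\label{atoms}
Suppose that a semi-finite algebra $\cM$ has a minimal projection $e$. Then $\tau(e)<\infty$, and $Px=exe$ is a rank-one projection of norm one on $E(\cM,\tau)$ and on its self-adjoint part. With $u=2e-\one$,
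\[
x-Px=\tfrac34x-\tfrac14(ux+xu+uxu),
\]
so $\|I-P\|\le3/2$. Thus both the Daugavet property and the diametral local diameter two property force $\cM$ to be atomless.
\end{remark}

\section{Operator Daugavet property for factors without property $\Gamma$}\label{s6}

A Banach space $X$ has the \emph{weak operator Daugavet property} \cite{MR} if, for all $z_1,\dots,z_m\in S_X$, $x'\in B_X$, $\varepsilon>0$ and every slice $S$ of $B_X$, there are $x\in S$ and an operator $T\colon X\to X$ with
\[
\|T\|\le1+\varepsilon,\qquad\|Tx-x'\|<\varepsilon,\qquad\|Tz_j-z_j\|<\varepsilon\quad(1\le j\le m).
\]
The \emph{operator Daugavet property} \cite{RTV} requires in addition that $x$ be independent of $x'$ and that $Tx=x'$. Preduals of atomless von Neumann algebras have the latter property \cite[Section 7]{HNSX}. Hamad \cite{Hamad} constructed a subspace of $L_\infty$ which has the Daugavet property but not the weak operator Daugavet property. We show that this also occurs among von Neumann algebras.

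We use the following theorem of Connes \cite[Theorem 2.1]{Connes}. If $\cM$ is a II$_1$ factor with separable predual and without property $\Gamma$, and $\tau$ is its tracial state, then there are unitaries $u_1,\dots,u_m\in\cM$ and $C>0$ such that
\begin{equation}\label{gap}
\|\xi-\tau(\xi)\one\|_2\le C\max_j\|u_j\xi-\xi u_j\|_2,\qquad\xi\in L_2(\cM,\tau).
\end{equation}
The factor $L(\mathbb F_2)$ is the standard example. The proof below combines the usual multiplicative domain argument for positive maps with Day's convexity argument, as used in \cite{Connes}.

\begin{theorem}
A {\rm II}$_1$ factor with separable predual and without property $\Gamma$ fails the weak operator Daugavet property, and hence also the operator Daugavet property.
\end{theorem}

\begin{proof}
We may assume that the unitaries in \eqref{gap} are self-adjoint. Indeed, each $u_j$ is within $1/(4C)$ in norm of a linear combination of self-adjoint unitaries. Commutators do not change when $\xi$ is replaced by $\xi-\tau(\xi)\one$, so the error is absorbed by the left-hand side, at the cost of changing $m$ and $C$.

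Suppose that $\cM$ has the weak operator Daugavet property. Then there are $x_n\in B_\cM$ and operators $T_n$ with $\|T_n\|\le1+1/n$ such that $\tau(x_n)\to1$ and, in norm,
\[
T_nx_n\to0,\qquad T_n\one\to\one,\qquad T_nu_j\to u_j.
\]
The sequence $(T_n)$ induces a unital contraction $T$ on the $C^*$-algebra $\cB=\ell_\infty(\cM)/c_0(\cM)$. Such a map is positive. It fixes each of the projections $e=(\one\pm u_j)/2$.

For a state $\varphi$ of $\cB$, the positive functional $b\mapsto\varphi(eT(b)e)$ vanishes at $e^\perp$, so it takes the same value at $b$ and at $ebe$. Positivity also gives $T(e\cB e)\subseteq e\cB e$. Therefore $T(ebe)=eT(b)e$. Since $u_jbu_j=2ebe+2e^\perp be^\perp-b$, it follows that
\[
T(u_jbu_j)=u_jT(b)u_j,\qquad b\in\cB.
\]
Consequently, the functionals $\psi_n=\tau\circ T_n\in\cM^*$ satisfy $\|\psi_n(u_j\cdot u_j)-\psi_n\|\to0$ for each $j$.

Let $K_n$ be the convex set of all $k\in L_1(\cM,\tau)$ with
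\[
\|k\|_1\le1+1/n,\qquad|\tau(k)-\psi_n(\one)|<1/n,\qquad|\tau(kx_n)-\psi_n(x_n)|<1/n.
\]
By Goldstine's theorem, $\psi_n$ lies in the weak$^*$ closure of $K_n$ in $\cM^*$. Define $R\colon L_1(\cM,\tau)\to L_1(\cM,\tau)^m$ by $Rk=(u_jku_j-k)_j$. The Hahn--Banach theorem gives
\[
\inf_{k\in K_n}\|Rk\|\le\|R^{**}\psi_n\|\to0.
\]
Choose $k_n\in K_n$ with $\|Rk_n\|\to0$. By Lemma \ref{L1}(ii) with $p=\one$, there are $h_n\ge0$ with $\|k_n-h_n\|_1\to0$. The Powers--St\o rmer inequality yields
\[
\|u_jh_n^{1/2}u_j-h_n^{1/2}\|_2^2\le\|u_jh_nu_j-h_n\|_1\to0.
\]
Since $\tau(h_n)\to1$, \eqref{gap} shows that $h_n^{1/2}\to\one$ in $L_2(\cM,\tau)$. Hence $k_n\to\one$ in $L_1(\cM,\tau)$, and so $\tau(k_nx_n)\to1$. But $k_n\in K_n$ and $\psi_n(x_n)\to0$, which gives $\tau(k_nx_n)\to0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLP} T. Abrahamsen, R. Haller, V. Lima, K. Pirk, \emph{Delta- and Daugavet points in Banach spaces}, Proc. Edinb. Math. Soc. 63 (2020), 475--496.

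\bibitem{AKM12} M. Acosta, A. Kami\'nska, M. Masty\l o, \emph{The Daugavet property and weak neighborhoods in Banach lattices}, J. Convex Anal. 19 (2012), 875--912.

\bibitem{AKM15} M. Acosta, A. Kami\'nska, M. Masty\l o, \emph{The Daugavet property in rearrangement invariant spaces}, Trans. Amer. Math. Soc. 367 (2015), 4061--4078.

\bibitem{BKSW} D. Bilik, V. Kadets, R. Shvidkoy, D. Werner, \emph{Narrow operators and the Daugavet property for ultraproducts}, Positivity 9 (2005), 45--62.

\bibitem{BKMW} K. Boyko, V. Kadets, M. Mart\'in, D. Werner, \emph{Numerical index of Banach spaces and duality}, Math. Proc. Cambridge Philos. Soc. 142 (2007), 93--102.

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{D63} I. Daugavet, \emph{A property of completely continuous operators in the space $C$}, Uspehi Mat. Nauk 18(5) (1963), 157--158 (in Russian).

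\bibitem{DPS} P. Dodds, B. de Pagter, F. Sukochev, \emph{Noncommutative integration and operator theory}, Birkh\"auser/Springer, Cham, 2023.

\bibitem{Hamad} S. Hamad, \emph{On the weak operator Daugavet property and poor subspaces}, preprint, 2026, arXiv:2608.11098.

\bibitem{HNSX} J. Huang, Y. Nessipbayev, F. Sukochev, R. Xu, \emph{The Daugavet property in symmetric operator spaces}, preprint, 2026, arXiv:2608.30491.

\bibitem{IK} Y. Ivakhno, V. Kadets, \emph{Unconditional sums of spaces with bad projections}, Visn. Khark. Univ. Ser. Mat. Prykl. Mat. Mekh. 645(54) (2004), 30--35.

\bibitem{KMMW13} V. Kadets, M. Mart\'in, J. Mer\'i, D. Werner, \emph{Lushness, numerical index 1 and the Daugavet property in rearrangement invariant spaces}, Canad. J. Math. 65 (2013), 331--348.

\bibitem{KMZW25} V. Kadets, M. Mart\'in, A. Rueda Zoca, D. Werner, \emph{Banach spaces with the Daugavet property}, preliminary version, DIGIBUG, University of Granada, 2025.

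\bibitem{KSSW00} V. Kadets, R. Shvidkoy, G. Sirotkin, D. Werner, \emph{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. 352 (2000), 855--873.

\bibitem{KS} N. Kalton, F. Sukochev, \emph{Symmetric norms and spaces of operators}, J. Reine Angew. Math. 621 (2008), 81--121.

\bibitem{KPS} S. Kre\u{\i}n, Y. Petunin, E. Sem\"enov, \emph{Interpolation of linear operators}, American Mathematical Society, Providence, RI, 1982.

\bibitem{LSZ} S. Lord, F. Sukochev, D. Zanin, \emph{Singular traces: theory and applications}, De Gruyter, Berlin, 2013.

\bibitem{MO} M. Mart\'in, T. Oikhberg, \emph{An alternative Daugavet property}, J. Math. Anal. Appl. 294 (2004), 158--180.

\bibitem{MR} M. Mart\'in, A. Rueda Zoca, \emph{Daugavet property in projective symmetric tensor products of Banach spaces}, Banach J. Math. Anal. 16 (2022), Paper No. 35.

\bibitem{O02} T. Oikhberg, \emph{The Daugavet property of $C^*$-algebras and non-commutative $L_p$-spaces}, Positivity 6 (2002), 59--73.

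\bibitem{RTV} A. Rueda Zoca, P. Tradacete, I. Villanueva, \emph{Daugavet property in tensor product spaces}, J. Inst. Math. Jussieu 20 (2021), 1409--1428.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, second edition, American Mathematical Society, Providence, RI, 2005.

\end{thebibliography}

\end{document}
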